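# The Price of Robust Monitoring in Teams

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the cheapest way to make effort the unique rationalizable outcome in a team whose members can send messages. The monitoring technology and the payoff externalities are arbitrary. Provided that some ordinary contract implements effort robustly, the optimal mechanism pays for only one kind of strategic risk: shirking that reproduces the signal distribution of full effort. Without such camouflage, robustness is free. For knowledge production with strategic reports and any finite information structure, we determine which findings can be elicited robustly and at what cost. Robustness excludes information that cannot be traced to the principal's own signal, and imposes no other cost. In the model of Ichihashi, Li and Zou (2026), mutual monitoring replaces the optimal chain, and large teams cover the whole task space.

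## 1 Introduction

Organizations often judge one member's work by using the work of another. This makes incentives fragile, because an agent who doubts that her colleagues are working may have little reason to work herself.

The standard remedy is a hierarchy. One agent is paid enough to work whatever the others do, a second is paid enough to work once the first does, and so on (Winter, 2004). Ichihashi, Li and Zou (2026), henceforth ILZ, apply this logic to knowledge production, with tasks on a line and binary findings that follow a Markov process. Their optimal robust contract is a chain that starts at the principal. The chain discards useful information, costs more than Nash implementation, and pulls tasks toward the principal's expertise.

These conclusions concern contracts, in which pay depends on performance signals alone. But a principal can also let agents choose among terms of pay. How much of the cost of robustness remains when he does? When is a hierarchy unavoidable? And what can he learn if agents are free to misreport their findings? We answer these questions without assuming a particular information structure.

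Our first result concerns any finite team problem with binary effort. Call an agent's belief about her colleagues *camouflaged* if, under that belief, her own shirking generates exactly the signal distribution of full effort. Small side bets can reveal every other belief that supports shirking, and the principal can respond with payments that are never made. Camouflaged beliefs cannot be revealed, so deterring them may require rents. Theorem 1 gives the resulting cost as a minimum, over orderings of the agents, of a sum of linear programs. No mechanism costs less, and the bound is tight whenever a robust contract exists.

Our second result lets agents fabricate and misreport. We extract from each signal the part that predicts the principal's signal, then the part that predicts those predictions, and so on. We call the limit *anchored information*. Theorem 2 gives a necessary and sufficient condition for robust elicitation, for every finite information structure. It also shows that the cost equals that of Nash implementation with contracts written on anchored information. For generic information structures, an arbitrarily weak signal of the principal makes the cheapest peer-prediction scheme robust at no extra cost.

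In the ILZ model, camouflage is impossible and all information is anchored. The chain is then needed only as a fallback that is never used. This changes task assignment. With messages, the principal's information loss vanishes as the team grows. With contracts alone, it stays bounded away from zero.

**Related literature.** We build on ILZ, whose solution concept and treatment of shirkers' signals we adopt. Robust team incentives are also studied by Winter (2004) and Halac, Kremer and Winter (2024); Halac (2025) surveys the area. Halac, Lipnowski and Rappoport (2021) lower costs through private random offers, and ILZ do so through confidential random assignments. Our mechanisms are public and deterministic.

The idea of removing unwanted equilibria through options that are never exercised goes back at least to Ma (1988) and Arya, Glover and Hughes (1997). Li (2025) uses it with a non-contractible outsider. Several papers show that richer schemes can reduce or remove strategic rents in particular team problems. Park and Song (2025) remove them through costly peer monitoring. Park and Sohn (2026) reduce them with an exit option that makes participation a signal of effort. We also recall a working paper by Cavounidis and Ghosh that removes them through messages in Winter's model. We have not been able to consult it, and we claim no priority for that case. Our contribution is the exact cost for general technologies, including those for which no mechanism removes the rent. Camouflage is a relative of the undetectable deviations of Legros and Matthews (1993) and Rahman (2012), who study partial implementation.

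Miller, Resnick and Zeckhauser (2005) introduce peer prediction, and Jurca and Faltings (2006) minimize its cost subject to the existence of a truthful equilibrium. De Alfaro et al. (2017) obtain uniqueness through a supervision tree. Gao, Wright and Leyton-Brown (2016) show that many peer-prediction schemes need more ground truth than schemes that ignore peers. Pei and Strulovici (2021) study robustness to payoff perturbations. Anchored information adapts the measurability condition of Abreu and Matsushima (1992), and scoring beliefs level by level is familiar from that paper and from Dekel, Fudenberg and Morris (2006). What we add is costly acquisition and the exact cost of uniqueness under limited liability.

## 2 Model

### 2.1 Environment

**Agents and monitoring.** Each agent $i\in\mathcal N=\{1,\dots,n\}$, $n\ge2$, works ($a_i=1$) or shirks ($a_i=0$). An indifferent player, the *noisemaker*, simultaneously chooses $y$ from a finite set $Y$. A contractible signal $s$ is drawn from a finite set $S$ with distribution $P(a,y)$. Agent $i$ receives $u_i(a,y)$ plus her payment.

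The noisemaker matters only when someone shirks. Thus $P(\mathbf 1,y)=P^*$ for all $y$, and $u_i(\mathbf 1,y)$ is a constant, which we normalize to zero. An effort cost $c$ corresponds to $u_i=c(1-a_i)$. Taking $Y$ to be a singleton gives the usual team problem.

**Mechanism.** The principal publicly commits to finite message sets $M_i$ and payments $t_i(m,s)\ge0$. Agents simultaneously choose their efforts and messages, before $s$ is realized. A *contract* is a mechanism without messages, so it assigns each agent a vector in $\mathbb R^S_+$.

**Robust design.** A mechanism is *robust* if every correlated rationalizable strategy involves work. Its cost is the largest expected total payment over rationalizable profiles. Let $K$ be the infimum of this cost over robust mechanisms, with $K=\infty$ if there are none.

We use two standard facts about finite games (Bernheim, 1984; Pearce, 1984).

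- A strategy is rationalizable if and only if it is a best response to a belief concentrated on rationalizable profiles.
- Suppose each player has a set of strategies, each of which is a best response to some belief on the other players' sets. Then all these strategies are rationalizable. In particular, this holds for the support of a Nash equilibrium.

**The line model.** In ILZ, agents occupy locations $0=t_0\le t_1\le\dots\le t_n\le1$. A symmetric binary Markov process assigns a state to each location, and two states at distance $d$ agree with probability $(1+e^{-\lambda d})/2$. The signal is $s=(s_0,\dots,s_n)$, where $s_0$ is the state at $0$. For $i\geq1$, $s_i$ is the state at $t_i$ if agent $i$ works at cost $c$, and is $y_i$ otherwise.

Write $\rho_i=e^{-\lambda(t_i-t_{i-1})}$ and $\rho_{n+1}=0$. We use two results of ILZ.

- The infimum cost of a robust contract is $\sum_i c(1+1/\rho_i)$. It is approached by paying $i$ slightly more than $2c/\rho_i$ when $s_i=s_{i-1}$ (their Proposition 1).
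- With uniformly random noise, the cheapest contract that makes full effort an equilibrium rewards each agent for agreeing with all her adjacent signals (their Claim 1). Agent $i$'s expected pay is

$$
2c+c\,\frac{(1-\rho_i)(1-\rho_{i+1})}{\rho_i+\rho_{i+1}}. \tag{1}
$$

### 2.2 Discussion of Assumptions

Messages are costless and unverifiable. Agents do not observe one another's efforts or messages, and the principal sends them nothing. The only change from the usual contracting problem is therefore that agents choose from menus, and that one agent's choice can affect another's pay.

Cost is evaluated at the principal's worst rationalizable profile. It is not enough to secure effort through an expensive fallback. The mechanism must also ensure that the fallback is not triggered. As in ILZ, the distributions are commonly known and agents respond to any strict incentive, however small.

## 3 Optimal Mechanism

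### 3.1 A Two-Agent Example

Take the line model with $n=2$. The cheapest Nash contract pays agent 1 a bonus of $4c/(\rho_1+\rho_2)$ if $s_0=s_1=s_2$, and pays agent 2 a bonus of $2c/\rho_2$ if $s_1=s_2$. Under this contract, joint shirking is also an equilibrium. The chain avoids this by ignoring $s_2$ when it pays agent 1.

Now offer agent 2 a bet that pays $\epsilon(\mathbb 1\{s_2=s_0\}-\theta)$, where $1/2<\theta<(1+\rho_1\rho_2)/2$. Add a fixed wage $\epsilon$ to keep her pay nonnegative. Give agent 1 the Nash bonus if agent 2 accepts the bet, and the chain bonus if she declines. Raise all bonuses slightly.

Whatever agent 1 does, the bet is profitable for agent 2 if she works and unprofitable if she shirks. So she accepts exactly when she works. Agent 1 then strictly prefers to work in either case. It follows that agent 2 works and accepts. One binary message has made the Nash contract robust.

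This argument uses a test that detects agent 2's effort regardless of what others do. In general no such test exists.

### 3.2 Camouflage

A *circumstance* for agent $i$ is a pair $z=(a_{-i},y)$. For $J\subseteq\mathcal N\setminus\{i\}$, let $Z_i(J)$ be the set of circumstances in which every colleague outside $J$ works. For a payment vector $f\in\mathbb R_+^S$, write

$$
U_i(a_i,f;z)=u_i(a_i,z)+P(a_i,z)\cdot f .
$$

We extend $u_i$, $P$ and $U_i$ linearly to nonnegative measures on circumstances.

Call $f$ *$W$-safe* for agent $i$ if $U_i(a_i,f;z)\le W$ for both actions and all $z\in Z_i(\emptyset)$. Such an option does not tempt an agent who earns $W$ and expects her colleagues to work. The *Nash cost* of agent $i$ is

$$
K_i^N=\inf\{W:\ \text{some $W$-safe } w \text{ has } P^*\cdot w=W\}.
$$

The sum $K^N=\sum_iK_i^N$ is the least cost of a contract that makes full effort an equilibrium for every $y$. In the line model, $K_i^N$ equals (1). Indeed, a contract that works for every $y$ works for uniform noise, and the agreement contract gives a shirker the same payoff for every $y$.

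**Definition 1.** The *camouflaged beliefs* of agent $i$ with suspects $J$ are

$$
C_i(J)=\{\mu\in\Delta(Z_i(J)):\ P(0,\mu)=P^*\}.
$$

A shirker with a camouflaged belief values every bet on $s$ as a member of a fully working team does. She cannot be screened out, so she must be offered something better for working. Define $R_i(J)$ as the infimum of the numbers $W$ for which there are $W$-safe vectors $w$ and $g$ with $P^*\cdot w=W$ and

$$
U_i(1,g;\mu)>u_i(0,\mu)+W\qquad\text{for all }\mu\in C_i(J). \tag{2}
$$

An infimum over the empty set is $\infty$. Here $w$ is the agent's regular contract, and $g$ is an alternative that draws her away from camouflaged shirking.

It suffices to impose (2) at the vertices of the polytope $C_i(J)$, so this is a finite system of linear inequalities. Clearly $R_i(J)\ge K_i^N$, with equality if $C_i(J)$ is empty.

### 3.3 Optimal Mechanism in the General Case

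Given an ordering of the agents, let $J_i$ be the set of agents who come after $i$.

**Theorem 1.** *In every team problem,*

$$
K\ \ge\ K^*\equiv\min_{\text{orderings}}\ \sum_{i\in\mathcal N}R_i(J_i).
$$

*If some contract is robust, then $K=K^*$.*

The cost of the robust contract plays no role in the formula. Its existence is the feasibility condition of the usual contracting problem.

For the lower bound, suppose that every member $i$ of some group $J$ earns less than $R_i(J\setminus\{i\})$. By the minimax theorem, each has a single camouflaged belief under which no message makes work better than shirking. The members of $J$ can then all shirk while sending their usual messages. So every group contains someone who is paid at least this amount, and removing such agents one at a time yields an ordering.

For the upper bound, each agent chooses between $w$ and $g$ and is offered small bets. Some bets are on the signal distribution, and others are on her colleagues' betting. Her choices determine a *confidence level*. She receives her chosen contract if her colleagues' levels are high enough. Otherwise she receives a fixed robust contract as a fallback.

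The difficulty is that the fallback generally secures effort in a different order from the one that attains $K^*$. An agent who is unsure which contract applies may then want to shirk. We resolve this by giving agents different confidence thresholds. The cheap ordering is run once in each of $n$ bands of confidence levels, and each run secures the effort of one more agent in the fallback's order.

**Corollary 1.** *We have $K=K^N$ in each of the following cases.*

*(i) Some contract is robust, and $P^*$ is not a convex combination of the distributions $P(a,y)$ with $a\ne\mathbf 1$.*

*(ii) Some mechanism is robust, and $s=(s_0,\dots,s_n)$, where $s_i$ is a finding $\xi_i$ if agent $i$ works at cost $c_i>0$, and is a value $y_i$ of that finding chosen by the noisemaker otherwise. The distribution of $(s_0,\xi_1,\dots,\xi_n)$ is arbitrary.*

The second condition in (i) holds whenever some statistic has a strictly higher mean under full effort than under any shirking, as project success does in Winter's model. Part (ii) covers the line model, as well as any other task space and any finite set of findings.

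### 3.4 When a Hierarchy Is Unavoidable

Two identical agents with effort cost $c$ cross-check each other. The signal is *clean*, *flag 1* or *flag 2*, with distributions

$$
P(1,1)=P(0,0)=(\tfrac13,\tfrac13,\tfrac13),\qquad P(0,1)=(0,\tfrac23,\tfrac13),\qquad P(1,0)=(0,\tfrac13,\tfrac23).
$$

A lone shirker tends to be flagged, but joint shirking leaves no trace. Paying $3c$ for a clean signal attains $K_i^N=c$. A robust contract exists: pay agent 1 the vector $(4c,0,8c)$ and agent 2 the vector $(4c,0,0)$.

Agent 1's only camouflaged belief is that agent 2 shirks. Write $g=(g_0,g_1,g_2)$. Safety and (2) require

$$
c+\tfrac13(2g_1+g_2)\le W,\qquad \tfrac13(g_1+2g_2)>c+W .
$$

These imply $2(W-c)>W+c$, that is, $W>3c$. Any such $W$ is feasible with $g=(0,0,3(W-c))$ and $w=(3c,0,0)+(W-c)\mathbf 1$.

Hence $K=4c$, twice the Nash cost. Under every robust mechanism, one of the two identical agents must be paid at least three times her effort cost.

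## 4 Knowledge Production with Strategic Reports

We now drop the noisemaker and let agents control their own reports.

The vector $(s_0,s_1,\dots,s_n)$ has an arbitrary distribution on a finite set, and every value of each $s_i$ has positive probability. Only $s_0$ is contractible. Agent $i$ privately observes $s_i$ if she works at cost $c_i>0$, and observes nothing otherwise.

A mechanism gives each agent a finite set of initial messages, sent before she observes anything, and a finite set of reports. Payments are nonnegative and depend on $s_0$ and all messages and reports. A strategy consists of an initial message, an effort choice and a reporting rule. A shirker's reporting rule must be constant. Beliefs about others' strategies are independent of the signals.

The principal wants to learn a given function $h_i(s_i)$ of each signal. A mechanism is now *robust* if every rationalizable strategy involves work and, under a fixed decoding of agent $i$'s reports, reveals $h_i(s_i)$. The cost $K$ is defined as before.

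### 4.1 Anchored Information

Let $x_i^0$ be constant. For $k\ge1$, define

$$
x_i^k=\text{the conditional distribution of }(s_0,x_{-i}^{k-1})\text{ given }s_i .
$$

This is a function of $s_i$. By induction, $x_i^{k}$ determines $x_i^{k-1}$. Hence there is $\bar k\ge1$ such that, for all $i$, $x_i^{\bar k}$ and $x_i^{\bar k-1}$ partition the values of $s_i$ in the same way.

**Definition 2.** Agent $i$'s *anchored information* is $x_i=x_i^{\bar k}$.

By the choice of $\bar k$,

$$
\text{the distribution of }(s_0,x_{-i})\text{ given }s_i\text{ depends on }s_i\text{ only through }x_i. \tag{3}
$$

Let $\hat K_i$ be the minimum of $\mathbb E\,w(x_i,s_0,x_{-i})$ over $w\ge0$ such that, for every value $r$ of $x_i$,

$$
\begin{aligned}
\mathbb E[w(x_i,s_0,x_{-i})\mid x_i]&\ \ge\ \mathbb E[w(r,s_0,x_{-i})\mid x_i],\\
\mathbb E\,w(x_i,s_0,x_{-i})-c_i&\ \ge\ \mathbb E\,w(r,s_0,x_{-i}).
\end{aligned} \tag{4}
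$$

This is the usual program for making work and honesty a Bayesian Nash equilibrium, with $x$ in place of $s$.

### 4.2 Optimal Mechanism

**Theorem 2.** *A robust mechanism exists if and only if each $x_i$ is nonconstant and determines $h_i(s_i)$. In that case,*

$$
K=\sum_{i\in\mathcal N}\hat K_i .
$$

In the optimal mechanism, each agent may *vouch* for each level of her future report by accepting a small bet. The bet at level $k$ loses money unless her report is truthful at that level. Her main pay uses only those levels of her colleagues' reports for which they have vouched. She therefore never has to worry about being judged against a fabricated report. Vouching spreads upward from level 1, and in the end everyone is paid by the solution to (4).

If $x_i$ determines $s_i$ for every $i$, robustness is free. This holds when different values of $s_i$ induce different beliefs about $s_0$, however slight the differences. That condition is generic if $s_0$ takes at least two values. The conclusion persists if the principal sees $s_0$ only with a small, independent probability, although the unused fallback payments then become large.

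The line model satisfies the condition, and its agreement contract induces honest reports. So (1) is also the robust cost when agents can lie.

Unanchored information can create a real gap. Let $s_0$ be a fair bit, and let $s_i=(b_i,\omega)$. The $b_i$ are conditionally independent, informative noisy copies of $s_0$. The variable $\omega$ is common to all agents, independent of everything else, and uniform on $q\ge3$ values. A bonus for agreeing on $\omega$ supports an equilibrium with effort at a cost of $c_iq/(q-1)<2c_i$ per agent.

But $x_i$ reveals only $b_i$. A random guess of $b_i$ earns at least half the honest agent's expected pay, so $\hat K_i\ge2c_i$. The principal can neither learn $\omega$ robustly nor use it to lower his cost.

## 5 Task Assignment

Return to the line model and let the principal choose $\tau=(t_1,\dots,t_n)$. Following ILZ, he guesses the state at each location by copying the nearest sampled location. At distance $d$ he errs with probability $(1-e^{-\lambda d})/2$. The *information loss* $L(\tau)$ integrates this probability over $[0,1]$. He minimizes $L(\tau)$ plus the cost of robust incentives.

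**Proposition 1.** *With messages, every optimal assignment satisfies $L(\tau)\le\lambda/(4n)$, whatever the effort cost. With contracts alone, the optimal assignment satisfies $1-t_n\ge\min\{1,2c\}$ for every $n$, so its information loss is bounded away from zero.*

In the chain, each step away from the principal adds a cost proportional to its length, to first order. Hiring more agents shortens the steps but not their total length, so distant tasks are never covered. Under mutual monitoring, two agents on the same task can check each other anywhere on the line. ILZ note that Nash implementation favors such pairs when effort is costly. Theorems 1 and 2 make the same arrangement available under robust implementation, with public assignments.

## 6 Conclusion

When agents can choose from menus, the cost of robustness has two precise sources. With contractible signals, it comes from shirking that is statistically indistinguishable from full effort. With private findings, it comes from information that is not anchored to the principal's signal. Where neither is present, agents can monitor one another as freely as under Nash implementation.

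Several questions remain open. We do not know whether the bound of Theorem 1 is tight when a robust mechanism exists but a robust contract does not. Both theorems assume binary effort. Finally, our mechanisms are not designed to resist side payments, and an agent might pay a colleague to trigger a generous fallback. Collusion may therefore provide a separate reason for hierarchy.

## A Appendix: Proofs

### A.1 Proof of Theorem 1

Step 1 proves the lower bound. Steps 2–5 construct mechanisms that approach it.

**Step 1: Lower bound.** Fix a robust mechanism and some $y^0\in Y$. Let $\sigma$ be a mixed Nash equilibrium of the agents' game when the noisemaker plays $y^0$. Its support is rationalizable, so everyone works, and we may regard $\sigma_i$ as a distribution over messages. Let $W_i$ be agent $i$'s expected payment. For $m\in M_i$, define

$$
f_m(s)=\sum_{m_{-i}}\sigma_{-i}(m_{-i})\,t_i(m,m_{-i},s).
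$$

Equilibrium gives $P^*\cdot f_m\le W_i$, with equality on the support of $\sigma_i$. For any $y$, every best response to $(\sigma_{-i},y)$ is rationalizable and hence involves work. So shirking against $(\sigma_{-i},y)$ yields less than $W_i$. Therefore every element of $F_i=\operatorname{conv}\{f_m:m\in M_i\}$ is $W_i$-safe.

We claim that every nonempty $J\subseteq\mathcal N$ contains an agent $i$ with $W_i\ge R_i(J\setminus\{i\})$. Suppose not, and fix $i\in J$. Take $w=f_m$ for some $m$ in the support of $\sigma_i$. Since $W_i<R_i(J\setminus\{i\})$, every $g\in F_i$ violates (2). Thus $C=C_i(J\setminus\{i\})$ is nonempty, and

$$
\max_{g\in F_i}\ \min_{\mu\in C}\ \big[U_i(1,g;\mu)-u_i(0,\mu)\big]\le W_i .
$$

The bracket is affine in each argument, and both sets are compact and convex. By the minimax theorem, there is $\mu_i\in C$ with

$$
U_i(1,f_m;\mu_i)\le u_i(0,\mu_i)+W_i\qquad\text{for all }m\in M_i .
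$$

Let agent $i$ believe that her circumstance is drawn from $\mu_i$ and that her colleagues' messages are drawn independently of it from $\sigma_{-i}$. Since $P(0,\mu_i)=P^*$, shirking with message $m$ yields $u_i(0,\mu_i)+P^*\cdot f_m$. This is at most $u_i(0,\mu_i)+W_i$, with equality on the support of $\sigma_i$. Hence shirking with any message in that support is a best response.

Now assign the set $\{0,1\}\times\operatorname{supp}\sigma_i$ to each $i\in J$, the set $\{1\}\times\operatorname{supp}\sigma_i$ to each $i\notin J$, and $Y$ to the noisemaker. The working strategies are best responses to $(\sigma_{-i},y^0)$. The shirking strategies are best responses to the beliefs just constructed, which are concentrated on these sets. So shirking is rationalizable, a contradiction.

Apply the claim to $\mathcal N$, remove the agent it provides, and repeat. This gives an ordering with $W_i\ge R_i(J_i)$ for all $i$. The cost of the mechanism is at least $\sum_iW_i\ge K^*$.

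**Step 2: Choosing the contracts.** Let $v=(v_1,\dots,v_n)$ be a robust contract. Order the agents by when their shirking is eliminated under $v$, breaking ties arbitrarily. Call agent $i$'s position in this order her *rank* $k(i)$, and let $J_i^v=\{j:k(j)>k(i)\}$. Then

$$
V_i(\nu)\equiv U_i(1,v_i;\nu)-U_i(0,v_i;\nu)>0\qquad\text{for all }\nu\in\Delta(Z_i(J_i^v)). \tag{5}
$$

By Step 1, $K^*$ is finite. Label the agents so that the ordering $1,\dots,n$ attains it. Thus $J_i=\{i+1,\dots,n\}$.

Fix $\zeta>0$. For each $i$, choose $(W_i,w_i,g_i)$ feasible in the definition of $R_i(J_i)$, with $W_i<R_i(J_i)+\zeta$. Replace this triple by its convex combination with $(P^*\cdot v_i,v_i,v_i)$, with a small positive weight on the latter. The bound on $W_i$, safety, and the equality $P^*\cdot w_i=W_i$ are preserved. So is (2), because $C_i(J_i)$ is compact. By (5), we now also have

$$
U_i(0,f;z)<W_i\qquad\text{for }f\in\{w_i,g_i\},\ z\in Z_i(\emptyset). \tag{6}
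$$

Define the gain from working under the two-item menu by

$$
D_i(\mu)=\max_{f\in\{w_i,g_i\}}U_i(1,f;\mu)-\max_{f\in\{w_i,g_i\}}U_i(0,f;\mu).
$$

This function is continuous and positively homogeneous. It is positive on $\Delta(Z_i(\emptyset))$ by (6). It is positive on $C_i(J_i)$ by (2), because shirking there yields at most $u_i(0,\mu)+W_i$.

Write $|\mu|$ for the total mass of a measure. Given $\delta\ge0$, call a pair $(\mu,\nu)$ of nonnegative measures with $|\mu|+|\nu|=1$ *favorable* for $i$ if one of the following holds.

- **(I)** $\mu$ has mass at most $\delta$ outside $Z_i(J_i)$, $\nu$ has mass at most $\delta$ outside $Z_i(J_i^v)$, and $\|P(0,\mu)-|\mu|P^*\|_\infty\le\delta$.
- **(II)** $\mu$ is supported on $Z_i(\emptyset)$ and $\nu$ is supported on $Z_i(J_i^v)$.

When $\delta=0$, the measure $\mu$ is zero or a positive multiple of an element of $C_i(J_i)\cup\Delta(Z_i(\emptyset))$, and $\nu$ is supported on $Z_i(J_i^v)$. So $D_i(\mu)+V_i(\nu)>0$. The sets of favorable pairs are compact and decrease to the set for $\delta=0$ as $\delta\downarrow0$. We can therefore fix $\delta\in(0,1)$ and $\eta>0$ such that

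$$
D_i(\mu)+V_i(\nu)\ge\eta\qquad\text{for every $i$ and every pair favorable for $i$.} \tag{7}
$$

**Step 3: The mechanism.** Agent $i$'s message names an item $f_i\in\{w_i,g_i\}$ and says which of the following bets she accepts. There are two *signal bets* for each $s'\in S$, and one *doubt bet* for each $l=1,\dots,n^2-1$.

Her *level* $\ell_i$ depends only on her own message. It is $0$ if she accepts a signal bet. Otherwise it is the smallest index of a doubt bet she accepts, or $n^2$ if she accepts none.

Let $T_k=(n+1-k)n$ for $k=1,\dots,n+1$, and define the event

$$
E_i=\Big\{\min_{j\ne i}\ell_j\ge T_{k(i)}\Big\}.
$$

Agent $i$ receives $f_i(s)$ on $E_i$ and $v_i(s)$ otherwise. In addition, each bet she accepts pays $\epsilon(X-\delta)$, where

$$
\begin{aligned}
X&=\pm\,\mathbb 1_{E_i}\big(\mathbb 1\{s=s'\}-P^*(s')\big)&&\text{for the signal bets on }s',\\
X&=\mathbb 1\Big\{\min_{j\ne i}\ell_j<l\Big\}&&\text{for doubt bet }l .
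\end{aligned}
$$

Finally, she receives a fixed wage $2\epsilon b$, where $b$ is the number of bets. The wage and the bets together lie in $[0,4\epsilon b]$. Choose $\epsilon>0$ with $4\epsilon b<\eta$.

Given a belief of agent $i$, let $\mu$ and $\nu$ be the measures on circumstances obtained by restricting it to $E_i$ and to its complement. Apart from the wage and the bets, her payoff is $U_i(a_i,f_i;\mu)+U_i(a_i,v_i;\nu)$. By (7), *she does not shirk if $(\mu,\nu)$ is favorable.*

Accepting a bet affects no other part of her pay. So, in a best response, she declines a bet only if $\mathbb EX\le\delta$, and accepts it only if $\mathbb EX\ge\delta$.

**Step 4: Everyone works.** Fix $k\in\{1,\dots,n\}$, and suppose that agents of rank below $k$ work in all their rationalizable strategies. We show that the agent of rank $k$ does too.

We first prove, by induction on $i$, that

$$
\text{every rationalizable strategy of agent $i$ with }\ell_i\ge T_{k+1}+i\text{ involves work.} \tag{8}
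$$

This holds by hypothesis if $k(i)<k$. Let $k(i)\ge k$, and suppose that such a strategy shirks. Take a belief on rationalizable profiles to which it is a best response.

Since $\ell_i\ge1$, the agent declines all signal bets. Hence $\|P(0,\mu)-|\mu|P^*\|_\infty\le\delta$.

Put $l=T_{k+1}+i-1$, and let $G$ be the event that all her colleagues have level at least $l$. She assigns $G$ probability at least $1-\delta$. This is trivial if $l=0$, and otherwise follows because she declines doubt bet $l$. On $G$, each $j<i$ has level at least $T_{k+1}+j$, and so works by the induction on $i$. Thus $\mu$ has mass at most $\delta$ outside $Z_i(J_i)$.

It remains to check $\nu$. If $k(i)>k$, then $T_{k(i)}\le T_{k+1}\le l$, so $G\subseteq E_i$ and $|\nu|\le\delta$. If $k(i)=k$, all agents of lower rank work, so $\nu$ is supported on $Z_i(J_i^v)$. In both cases (I) holds, which contradicts shirking. This proves (8).

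Now let $i$ be the agent of rank $k$, and take any belief on rationalizable profiles. On $E_i$, every colleague $j$ has level at least $T_k=T_{k+1}+n\ge T_{k+1}+j$, and so works by (8). Agents of lower rank work in any event. Hence (II) holds and agent $i$ works. By induction on $k$, the mechanism is robust.

**Step 5: Cost.** Since everyone works, $s$ has distribution $P^*$ whatever the messages. Every signal bet has $\mathbb EX=0<\delta$ and is declined. So all rationalizable strategies have level at least $1$.

If all have level at least $l<n^2$, then doubt bet $l$ has $X=0$ and is declined, so all have level at least $l+1$. Hence every rationalizable strategy has level $n^2$. No bet is accepted, and every $E_i$ occurs.

Agent $i$'s expected pay is therefore at most $W_i+2\epsilon b$. The cost is at most $K^*+n\zeta+2n\epsilon b$, where $\zeta$ and then $\epsilon$ can be taken arbitrarily small. ∎

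### A.2 Proof of Corollary 1

Since $R_i(J)\ge K_i^N$, it suffices to find a robust contract and an ordering with every $C_i(J_i)$ empty. In case (i), this is immediate.

For case (ii), build an ordering by repeatedly adding an agent whose finding is not independent of the vector formed by $s_0$ and the findings of those already added.

Suppose the process stops with a nonempty set $J$ left over, and take any mechanism. Let the noisemaker draw each $y_i$ independently from the marginal distribution of $\xi_i$. Take a Nash equilibrium of the game in which members of $J$ are required to shirk. For $i\in J$, working would leave the joint distribution of $s$ and the others' messages unchanged, and would cost $c_i$. So this is an equilibrium of the unrestricted game, and the mechanism is not robust. Under the hypothesis of (ii), the process therefore orders all agents.

Read $s_i$ as the forecast that $\xi_i=s_i$ would induce about $s_0$ and the signals of $i$'s predecessors. Pay her a large multiple of the quadratic score (9) of this forecast. The true forecast is nonconstant, so when her predecessors work, working strictly beats every $y_i$. This contract is robust.

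Finally, under any belief in $\Delta(Z_i(J_i))$, a shirker's signal is independent of the vector formed by $s_0$ and her predecessors' signals. Under $P^*$ it is not. Hence $C_i(J_i)$ is empty. ∎

### A.3 Proof of Theorem 2

**Step 1: Necessity and lower bound.** Fix a robust mechanism. Restrict each agent to strategies whose report depends on $s_i$ only through $x_i$. These include all shirking strategies. Let $\sigma$ be a mixed equilibrium of the restricted game.

Against $\sigma_{-i}$, the expected payment from any report depends on $s_i$ only through $x_i$, by (3). So the restricted set contains an unrestricted best response, and $\sigma$ is an equilibrium of the original game. Every strategy in its support therefore works and reveals $h_i(s_i)$.

It follows that $x_i$ determines $h_i(s_i)$. Also, $x_i$ is nonconstant, since otherwise the agent could send the same message and report without working.

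Take a pure strategy in the support of $\sigma_i$. Let $w(r,s_0,x_{-i})$ be agent $i$'s expected payment, given $(s_0,x_{-i})$, when she follows this strategy as if $x_i=r$ and the others follow $\sigma_{-i}$. Her equilibrium conditions imply (4). Her equilibrium payment is $\mathbb E\,w(x_i,s_0,x_{-i})\ge\hat K_i$. Hence $K\ge\sum_i\hat K_i$.

**Step 2: The mechanism.** Assume that each $x_i$ is nonconstant and determines $h_i(s_i)$. Agent $i$ reports a value $r_i$ of $x_i$. This determines a value $r_i^k$ of $x_i^k$ for each $k\le\bar k$. A strategy is *$k$-truthful* if $r_i^k=x_i^k$ for every $s_i$. Every strategy is $0$-truthful, and a $k$-truthful strategy is truthful at all lower levels.

For a forecast $p$ on a finite set and an outcome $o$, the quadratic score is

$$
Q(p,o)=1+2p(o)-\|p\|_2^2\ \in[0,2]. \tag{9}
$$

Let $Q_i^k=Q\big(r_i^k,(s_0,r_{-i}^{k-1})\big)$. Against colleagues who are $(k-1)$-truthful,

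$$
\mathbb E\,Q_i^k=\bar Q_i^k-\mathbb E\|r_i^k-x_i^k\|_2^2,\qquad\text{where }\bar Q_i^k=1+\mathbb E\|x_i^k\|_2^2 . \tag{10}
$$

There are finitely many reporting rules. So there is $\gamma\in(0,1)$ such that the subtracted term is at least $\gamma$ for every $i$, every $k$, and every rule that is not $k$-truthful. Choose $B$ with $B\gamma>\max_ic_i$.

No constant report is $\bar k$-truthful, so $BQ_i^{\bar k}$ satisfies (4). The linear program defining $\hat K_i$ is thus feasible and has a solution $w_i$.

Agent $i$'s initial message is a subset of $\{1,\dots,\bar k\}$, the levels at which she *vouches*. Let $G_i^k$ be the event that all her colleagues vouch at level $k$, and let $G_i^0$ be the sure event. Her pay has three parts.

1. For each level $k$ at which she vouches, she receives the bet $\epsilon\big(\mathbb 1_{G_i^{k-1}}Q_i^k-\bar Q_i^k+\gamma/2\big)$.
2. If all colleagues vouch at all levels, her *main pay* is $(1+\epsilon)\,w_i(r_i,s_0,r_{-i})$. Otherwise it is $BQ_i^\kappa$, where $\kappa$ is the lowest level at which some colleague does not vouch.
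3. She receives a fixed wage $2\epsilon\bar k$, which makes her total pay nonnegative.

**Step 3: Vouching implies truthfulness.** We show by induction on $k$ that a rationalizable strategy that vouches at level $k$ is $k$-truthful.

Dropping bet $k$ changes no other part of the agent's pay. So the bet has nonnegative expected value under her supporting belief. On $G_i^{k-1}$ her colleagues are $(k-1)$-truthful, by induction or trivially when $k=1$. This event depends only on initial messages, so it is independent of the signals.

If her rule were not $k$-truthful, then (10) and $Q\ge0$ would give

$$
\mathbb E\big[\mathbb 1_{G_i^{k-1}}Q_i^k\big]\le\bar Q_i^k-\gamma .
$$

The bet would be worth at most $-\epsilon\gamma/2$, a contradiction.

Consequently, under any belief on rationalizable profiles, each term of an agent's pay uses colleagues' reports only at levels at which they are truthful. By (3), (4) and (10), *reporting $r_i=x_i$ maximizes the expectation of every term simultaneously.*

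**Step 4: Everyone vouches.** Suppose that all rationalizable strategies vouch at every level below $k$. Take a rationalizable strategy of agent $i$ and a supporting belief. She is sure that $G_i^{k-1}$ occurs, and that $\kappa\ge k$ whenever $\kappa$ is defined.

If $x_i^k$ is constant, every reporting rule is $k$-truthful. Bet $k$ is then worth $\epsilon\gamma/2>0$, so she vouches at level $k$.

If $x_i^k$ is nonconstant, no constant report is truthful at level $k$ or above. Switching from shirking to working and reporting $x_i$ lowers the value of no bet. Conditional on any strategies of her colleagues in the support of her belief, it raises her expected main pay by at least $B\gamma$ or at least $(1+\epsilon)c_i$. Both amounts exceed $c_i$, so she works. If she did not vouch at level $k$, she could report $x_i$ and add bet $k$. This would lower no existing term and gain $\epsilon\gamma/2$. So she vouches.

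By induction, every rationalizable strategy vouches at all levels. By Step 3, it reports $r_i=x_i$. This reveals $h_i(s_i)$, and it requires work because $x_i$ is nonconstant. Agent $i$'s expected pay is

$$
(1+\epsilon)\hat K_i+\epsilon\bar k\,(2+\gamma/2).
$$

Letting $\epsilon\to0$ completes the proof. ∎

### A.4 Proof of Proposition 1

With messages, the incentive cost is the sum of the terms (1), by Corollary 1(ii). It is at least $2nc$, with equality if every agent shares her location with another agent.

Let $q=\lfloor n/2\rfloor$, and place at least two agents at each location $2j/(2q+1)$, $j=1,\dots,q$. The incentive cost is $2nc$. The average distance to the nearest sampled location is $1/(4q+2)\le1/(2n)$. The error probability at distance $d$ is at most $\lambda d/2$, so $L\le\lambda/(4n)$. An optimal assignment has incentive cost at least $2nc$, and therefore satisfies the same bound on $L$.

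With contracts alone, Proposition 2 of ILZ shows that the optimal assignment has equal gaps $\Delta\in[0,2/(2n+1))$. Up to a constant, the objective at equal gaps is

$$
\frac n\lambda e^{-\lambda\Delta/2}+\frac1{2\lambda}e^{-\lambda(1-n\Delta)}+cn\,e^{\lambda\Delta}.
$$

If $\Delta=0$, then $1-t_n=1$. Otherwise the first-order condition gives

$$
1-\lambda(1-t_n)\ \le\ e^{-\lambda(1-t_n)}\ =\ e^{-\lambda\Delta/2}-2\lambda c\,e^{\lambda\Delta}\ \le\ 1-2\lambda c ,
$$

so $1-t_n\ge2c$. In either case, the loss on $[t_n,1]$ is at least

$$
\int_0^{\min\{1,2c\}}\tfrac12\big(1-e^{-\lambda u}\big)\,du ,
$$

which is positive and independent of $n$. ∎
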